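\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{On the Possible Spectra of Energy Losses in a Fractal Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, up to a bounded factor in the energy, all limiting distributions of
the losses $\Delta\sim x^{\alpha}$, $\alpha=D-2$, in media of fractal dimension
$2<D<3$, allowing arbitrary correlations between free paths. The scaled loss is
always a product $BY$, where $Y$ depends on the medium and the independent
factor $B$ equals $1$ with probability $\alpha$ and is uniform on $[0,1]$
otherwise. Conversely, every such product is realized, up to a factor depending
only on $D$, by an isotropic three-dimensional medium. We also obtain a
universal lower bound on straggling and the best possible lower bound on the
probability of small losses for a spectrum with a given upper edge.
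\end{abstract}

The subject of this letter is the shape of the spectrum of collisional energy
losses of a fast particle in a fractal medium. Such spectra serve both to probe
a medium and to estimate the damage done to it. One therefore needs to know
which of their features are dictated by the fractal dimension and which belong
to a particular model.

For homogeneous matter the spectrum follows from the Landau equation
\cite{L44}. Fractal versions of this theory were given by Uchaikin and Korobko
\cite{UK} and by Panyukov and Leonidov \cite{PL}. The latter authors wrote a
kinetic equation whose kernel is the mean density of collisions $g(r)$ at
distance $r$ from a collision, which they related to the structure function of
the medium. For the Laplace transform $\tilde g(q)=q^{-\alpha}$, with lengths
in microscopic units, they found at large depth $x$
\begin{equation}
f(\Delta,x)\simeq\frac{1}{\bar\varepsilon x^{\alpha}}
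W_\alpha\Big(\frac{\Delta}{\bar\varepsilon x^{\alpha}}\Big),\qquad
\langle\Delta\rangle=\frac{\bar\varepsilon x^\alpha}{\Gamma(1+\alpha)} .
\label{PL}
\end{equation}
Here $\bar\varepsilon$ is the mean loss per collision and the Wright function
$W_\alpha$ is the density of the Mittag-Leffler law \cite{DK}. The derivation
treats successive free paths as independent, which they need not be in a
hierarchical structure. For dependent paths the closest results known to us
come from probability theory. O'Brien and Vervaat \cite{OV} bounded the tails
and the concentration of self-similar processes with stationary increments.
M\"onch \cite{M} proved that the exponent governing small values of their local
times is universal. Aaronson and Weiss \cite{AW} showed that, if the
normalization is unrestricted, every positive law is a limit law for sums of
some positive stationary sequence.

Below we drop the independence assumption and describe the whole class of laws
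compatible with the normalization $x^\alpha$, $0<\alpha<1$. We first derive a
formula, valid in every medium, of which (\ref{PL}) is one case. We then prove
its converse up to a constant factor for layered media, solve an extremal
problem which shows that some factor is unavoidable, and finally prove the
converse for isotropic media.

Let us specify the model. As in \cite{PL}, the particle starts at a scattering
center, moves along a straight line, and has its $k$-th collision at the depth
$S_k=l_1+\dots+l_k$, with $S_k\to\infty$. The individual losses are positive,
identically distributed, independent of each other and of the paths, and have
finite mean $\bar\varepsilon$. About the free paths $l_i$ we assume only that
they form a \emph{stationary} sequence, so that the medium looks statistically
the same from each collision. Let $n(x)$ be the number of collisions up to the
depth $x$, and put $H=1/\alpha$. We say that the medium has the loss law
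$F(z)=P(Z\le z)$ if, in distribution,
\begin{equation}
\Delta(x)/(\bar\varepsilon x^\alpha)\to Z,\qquad 0<Z<\infty,\qquad x\to\infty .
\label{lim}
\end{equation}
By the law of large numbers this is equivalent to $n(x)/x^\alpha\to Z$, and
hence to $S_k/k^H\to Z^{-H}$. All probabilities refer to the ensemble of media,
which is not required to be ergodic.

Our starting point is a form of the Palm--Khinchin equations \cite{DVJ}. Since
$\langle\min(S_k,x)\rangle=\int_0^xP(n(s)<k)\,ds$, stationarity gives
\begin{equation}
\int_0^xP(n(s)=k)\,ds=\big\langle\min(l_1+S_k',x)-\min(S_k',x)\big\rangle ,
\label{PK}
\end{equation}
where $S_k'=l_2+\dots+l_{k+1}$. The function $\min(l_1+t,x)-\min(t,x)$ does not
increase with $t$, so (\ref{PK}) does not increase with $k$. Thus, if $U$ and
$V$ are uniform on $[0,1]$ and independent of everything else, the variable
$\xi_x=n(Vx)+U$ has a concave distribution function on $(0,\infty)$. Concavity
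survives the limit $\xi_x/x^\alpha\to V^\alpha Z$. By Khinchin's theorem
\cite{F}, a positive variable with a concave distribution function has the law
of $UY$ for some positive $Y$ independent of $U$. Taking Mellin transforms, we
get $\langle Z^{it}\rangle/(1+i\alpha t)=\langle Y^{it}\rangle/(1+it)$ for real
$t$, that is,
\[
\langle Z^{it}\rangle=\Big[\alpha+\frac{1-\alpha}{1+it}\Big]\langle Y^{it}\rangle .
\]
The bracket is the Mellin transform of the variable $B$ which equals $1$ with
probability $\alpha$ and is uniform on $[0,1]$ with probability $1-\alpha$. We
conclude that \emph{in every medium satisfying (\ref{lim})}
\begin{equation}
Z\overset{d}{=}BY,\qquad
F(z)=\alpha P(Y\le z)+(1-\alpha)\langle\min(1,z/Y)\rangle ,
\label{BY}
\end{equation}
\emph{with $B$ and $Y$ independent.} The law (\ref{PL}) has moments
$k!/\Gamma(1+\alpha k)$ and is the case
$\langle Y^k\rangle=(k+1)!/\Gamma(2+\alpha k)$.

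Equation (\ref{BY}) has two immediate consequences. First, the limit
\begin{equation}
\tau\equiv\lim_{z\to0}F(z)/z=(1-\alpha)\langle1/Y\rangle\in(0,\infty]
\label{tau}
\end{equation}
always exists, because $P(Y\le z)=o(z)$ when $\langle 1/Y\rangle<\infty$. This
agrees with the exponent in \cite{M} and excludes, for instance, a lognormal
spectrum. Second, $\langle B^k\rangle=(1+\alpha k)/(1+k)$ and
$\langle Y^2\rangle\ge\langle Y\rangle^2$, so the relative variance of $Z$ is at
least
\begin{equation}
v=\frac{4(1+2\alpha)}{3(1+\alpha)^2}-1=\frac{(3-D)(3D-5)}{3(D-1)^2}.
\label{v}
\end{equation}
For this bound even (\ref{lim}) is unnecessary. Assume only that
$\langle n(x)\rangle\simeq Ax^\alpha$, which is a condition on $g(r)$ alone.
Khinchin's theorem gives $\langle\xi_x^2\rangle\ge\frac43\langle\xi_x\rangle^2$,
and $\langle\xi_x\rangle\simeq Ax^\alpha/(1+\alpha)$. If
$\langle n^2(s)\rangle\le CA^2s^{2\alpha}$ for all large $s$, then
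$\langle\xi_x^2\rangle\le(C+o(1))A^2x^{2\alpha}/(1+2\alpha)$, so $C\ge1+v$. Since
$\operatorname{Var}\Delta\ge\bar\varepsilon^2\operatorname{Var}n$, we obtain
\begin{equation}
\limsup_{x\to\infty}\ \operatorname{Var}\Delta(x)/\langle\Delta(x)\rangle^2\ge v .
\label{var}
\end{equation}
No arrangement of the scatterers can make the losses self-averaging. For the
law (\ref{PL}) the relative variance is
$2\Gamma^2(1+\alpha)/\Gamma(1+2\alpha)-1$. Its ratio to $v$ tends to $3$ both as
$D\to2$ and as $D\to3$, so (\ref{v}) has the correct order throughout.

We turn to the converse of (\ref{BY}). Write $Z_1\preceq Z_2$ if
$P(Z_1>z)\le P(Z_2>z)$ for all $z$. We shall construct, for every positive $Y$,
a medium with
\begin{equation}
K^{-1}BY\preceq Z\preceq KBY ,
\label{conv}
\end{equation}
where $K$ does not depend on $Y$. Consider a continuous distribution of matter
with column mass $M(x)$ along the track, and let $X(t)=\inf\{x:M(x)>t\}$. Place
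the collisions at the images under $X$ of the points of an independent Poisson
process of unit rate. Suppose that $X$ has stationary increments and that
$M(x)\overset{d}{=}x^\alpha Z_0$ with $0<Z_0<\infty$. Then the free paths are
stationary and $n(x)$ is Poisson with mean $M(x)$. Hence (\ref{lim}) holds with
$Z=Z_0$, and $\langle n(x)\rangle=\langle Z_0\rangle x^\alpha$ at all depths.
Multiplying the density of each sample by an independent factor $Y$ replaces
$Z_0$ by $Z_0Y$. It therefore suffices to find one such medium with
\begin{equation}
Z_0\le C_1,\qquad P(Z_0\le z)\le C_2(1-\alpha)z\quad\text{for }z<1/C_2 .
\label{two}
\end{equation}
Indeed, the second inequality says that $B/C_2\preceq Z_0$. The first forces the
factor $Y$ in the representation (\ref{BY}) of $Z_0$ to be at most $C_1$, so
$Z_0\preceq C_1B$. After a constant rescaling of the density we get (\ref{conv})
with $K=\sqrt{C_1C_2}$.

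The simplest example is a stack of layers arranged along a central Cantor set
and crossed at normal incidence. We randomize its origin and scale in the usual
way, cf.\ \cite{Z}. Put
\begin{equation}
\gamma=1-2^{1-H},\qquad c_\alpha=\gamma^\alpha/\ln2 .
\label{c}
\end{equation}
Partition the mass axis into nested dyadic intervals of masses $m=2^{k+\theta}$,
$k\in\mathbb Z$, with $\theta$ uniform on $[0,1]$ and with the origin uniformly
placed in its interval at each level. At the midpoint of each interval of mass
$m$ insert a gap of length $\gamma m^H$; the gaps inside this interval then add
up to $m^H$. Let $X(t)$ be the total length of the gaps between $0$ and $t$. This
process has stationary increments and $X(t)\overset{d}{=}t^HX(1)$, so
$Z_0=X(1)^{-\alpha}$.

Any interval of mass $t$ contains gaps of total length at least $t^H$. For
dyadic endpoints this follows by induction on the level. If the interval has
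parts $t_1,t_2\le m/2$ on the two sides of the midpoint of a dyadic interval of
mass $m$, the induction step is $(t_1+t_2)^H-t_1^H-t_2^H\le\gamma m^H$, which
holds because the left side increases in $t_1$ and $t_2$. Other intervals are
approximated from inside. Thus $Z_0\le1$. Next, the mean number of gaps longer
than $y$ per unit mass is
$\int_{\gamma m^H>y}dm/(m^2\ln2)=c_\alpha y^{-\alpha}$. A unit interval meets at
most two dyadic intervals of mass in $[1,2)$, so $X(1)$ exceeds its longest gap
by at most $2^{H+1}$. Therefore
\begin{equation}
P(Z_0\le z)\le c_\alpha\,(z^{-H}-2^{H+1})^{-\alpha},\qquad z\le1/8 .
\label{cantor}
\end{equation}
The right side is at most $2^\alpha c_\alpha z$. Since
$\gamma\le(1-\alpha)/\alpha$, we have
$c_\alpha/(1-\alpha)\le\alpha^{-\alpha}(1-\alpha)^{\alpha-1}/\ln2\le2/\ln2$. So
(\ref{two}) holds with $C_1=1$, $C_2=8$, and \emph{layered media realize
(\ref{conv}) with $K=\sqrt8<3$ for every $\alpha$.}

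Let us now show that this stack is extremal: among all media with the same upper
edge of the spectrum it has the smallest $\tau$. We need an inequality for the
entropy $h=-\lambda_1\ln\lambda_1-\lambda_2\ln\lambda_2$, where $\lambda_i>0$ and
$\lambda_1+\lambda_2=1$. The function
$J(s)=(2\ln2)^{-1}\sum_i(2\lambda_i)^s\ln(1/\lambda_i)$ is log-convex, and
$J(1)=h/\ln2\le1$. Concavity of $-\sqrt\lambda\ln\lambda$ on $(0,1)$ gives
$J(1/2)\le1$. Hence $J(s)\ge J(1)^{2s-1}$ for $s\ge1$. The weight $2^{1-s}\ln2$
on $[1,H]$ has total mass $\gamma$ and is decreasing, so the mean of $2s-1$ with
this weight is at most $H$. By Jensen's inequality
\begin{equation}
1-\lambda_1^H-\lambda_2^H=\ln2\int_1^H2^{1-s}J(s)\,ds\ge\gamma\,(h/\ln2)^H .
\label{ent}
\end{equation}

Consider numbers $d_1,\dots,d_N$ such that
\begin{equation}
\sum\nolimits_{i\in I}d_i\ge|I|^H\quad\text{for every interval }
I\subset\{1,\dots,N\}.
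\label{poly}
\end{equation}
The increasing concave function $\sum d_i^\alpha$ attains its minimum over this
polyhedron at a vertex. There at least $N$ intervals are tight, that is, give
equality in (\ref{poly}). Two tight intervals are either nested or separated by
at least one index, since otherwise strict convexity of $t^H$ would violate
(\ref{poly}) for their union or their intersection. Each tight interval
therefore contains an index lying in no smaller tight interval, and these
indices differ for different intervals. So there are exactly $N$ tight
intervals, each has exactly one such index, and $\{1,\dots,N\}$ is tight. This
index splits its interval into two tight or empty parts, and the tight intervals
form a binary tree, as for the vertices of the associahedron \cite{Lo}.

If the index $i$ splits an interval of size $r$ into parts of sizes $r_1,r_2$,
put $\lambda_j=(r_j+1)/(r+1)$. Then $\lambda_1+\lambda_2=1$ and
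$\lambda_j\ge r_j/r$, so
$d_i=r^H-r_1^H-r_2^H\ge r^H(1-\lambda_1^H-\lambda_2^H)$. With
$\psi(r)=(r+1)\ln(r+1)$, inequality (\ref{ent}) gives
\[
d_i^\alpha\ge c_\alpha rh\ge c_\alpha[(r+1)h-\ln2]
=c_\alpha[\psi(r)-\psi(r_1)-\psi(r_2)-\ln2].
\]
Summing over the tree, we find that (\ref{poly}) implies
\begin{equation}
\sum\nolimits_{i=1}^Nd_i^\alpha\ge c_\alpha N\ln(N/2).
\label{NlnN}
\end{equation}

Now take any medium with $Z\le z_{\max}$, and rescale lengths so that
$z_{\max}=1$. Fix $N$ and $0<\delta<1$, and put
$d_i=\min\{(S_{ij}-S_{(i-1)j})/(\delta j^H),\,N^H\}$, where $ij$ is a product.
By stationarity, before truncation the sum over $I$ tends in law to
$|I|^HZ^{-H}/\delta>|I|^H$ as $j\to\infty$. Truncation at $N^H$ preserves
(\ref{poly}), which therefore holds with probability tending to one. We average
(\ref{NlnN}), let $j\to\infty$ and then $\delta\to1$, and obtain
$\langle\min(1/Z,N)\rangle\ge c_\alpha\ln(N/2)$. For finite $\tau$ the left side
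is $\int_0^NF(1/t)\,dt=(\tau+o(1))\ln N$. Letting $N\to\infty$ we arrive at
\begin{equation}
\tau\,z_{\max}\ge c_\alpha=\frac{(1-2^{1-1/\alpha})^\alpha}{\ln2}.
\label{sharp}
\end{equation}
By (\ref{cantor}) the Cantor stack gives equality, so \emph{the constant in
(\ref{sharp}) is the best possible for every $\alpha$.} The classical covering
estimate for gap sequences of Besicovitch and Taylor \cite{BT} corresponds to
the smaller constant $(H-1)^\alpha$. For $Y=1$, relation (\ref{conv}) implies
$z_{\max}\le K$ and $\tau\le K(1-\alpha)$. Hence $K^2\ge c_\alpha/(1-\alpha)$,
which exceeds $1$ because $\gamma^\alpha>\gamma>(1-\alpha)\ln2$. At $D=5/2$, for
example, the best $K$ lies between $1.42$ and $2.83$.

It remains to establish (\ref{two}) in an isotropic medium. A randomly oriented
stack will not do, since grazing tracks make $Z_0$ unbounded. We need a fractal
in which no segment, in any direction and on any scale, carries too much mass.
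Random fractals with continuous projections in all directions were found by
Peres and Rams \cite{PR} and by Shmerkin and Suomala \cite{SS}. We borrow their
use of random placement, but we shall select the placements so that one constant
serves all clusters of an infinite medium.

Divide the cube $Q=[-\frac12,\frac12]^3$ into $\nu^3$ equal cells, with $\nu$ so
large that $b=\nu^{3/D}\ge4\nu$. A pattern $\omega$ is a choice of one point
$\mathbf a_j$ in the concentric half-size cube of each cell. The cubes
$\mathbf a_j+Q/b$ are then disjoint and stay at least $1/(8\nu)$ away from
$\partial Q$. For a probability measure $\mu$ on $Q$, let $T_\omega\mu$ be the
average of its $b^D$ images under $\mathbf r\mapsto\mathbf a_j+\mathbf r/b$. A
line is specified by a unit vector $\mathbf e$ and a point
$\mathbf y\perp\mathbf e$. Let $\mathcal R$ denote integration along lines, and
let $\|\cdot\|_p$ refer to the measure $d\mathbf e\,d^2\mathbf y$. Fix
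$p>64/\alpha$ and a smooth probability density $\rho$ supported in $Q$. Put
$\rho_k(\mathbf r)=b^{3k}\rho(b^k\mathbf r)$ and
\[
u_k^\mu=\mathcal R[\mu*(\rho_{k+1}-\rho_k)],\qquad
\|\mu\|=\sum\nolimits_{k\ge0}b^{\alpha k/4}\|u_k^\mu\|_p .
\]
Below $C_b$ denotes constants that may depend on $b$, and $C$ constants that do
not. Neither depends on $k$ or $\mu$.

The function $u_k^\mu$ vanishes for $|\mathbf y|\ge2$ and has Lipschitz constant
$\Lambda\le C_bb^{4k}$ on the four-dimensional space of lines. Integrating over
a ball of radius $\sup|u_k^\mu|/2\Lambda$ around its maximum, we get
\[
\sup|u_k^\mu|^{p+4}\le C\Lambda^4\|u_k^\mu\|_p^p\le C_b\,b^{(16-\alpha p/4)k}\|\mu\|^p .
\]
Thus $\sum_ku_k^\mu$ converges uniformly when $\|\mu\|<\infty$. The projection of
$\mu$ in every direction then has a continuous density $\mathcal R\mu$, bounded
in terms of $b$ and $\|\mu\|$ only.

Choose the $\mathbf a_j$ independently, each with a rescaled copy of the density
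$\rho$ in its admissible cube. The average $\kappa$ of these $b^D$ densities is
smooth, and $\kappa\le C$. If $\pi$ is the projection along $\mathbf e$, then
\begin{equation}
u_{k+1}^{T_\omega\mu}(\mathbf e,\mathbf y)=b^{-\alpha}\sum\nolimits_j\zeta_j,\qquad
\zeta_j=u_k^\mu\big(\mathbf e,b(\mathbf y-\pi\mathbf a_j)\big).
\label{rec}
\end{equation}
The mean of (\ref{rec}) is the line integral of the convolution of $\kappa$, a
probability measure and $\rho_{k+2}-\rho_{k+1}$. It is at most $C_bb^{-k}$ in
absolute value, because $\kappa$ is Lipschitz. For the fluctuation we use
Rosenthal's inequality for independent variables \cite{R},
\[
\Big\langle\Big|\sum(\zeta_j-\langle\zeta_j\rangle)\Big|^p\Big\rangle\le
C\Big(\sum\langle\zeta_j^2\rangle\Big)^{p/2}+C\sum\langle|\zeta_j|^p\rangle .
\]
A change of variables gives
$\sum_j\langle|\zeta_j|^s\rangle\le Cb^{D-2}\int|u_k^\mu(\mathbf e,\mathbf y')|^sd^2\mathbf y'$
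for $s=2,p$. We estimate the integral with $s=2$ by H\"older's inequality on
$|\mathbf y'|\le2$ and integrate over the lines with $|\mathbf y|\le2$. This
yields
$\langle\|u_{k+1}^{T_\omega\mu}\|_p\rangle\le C_bb^{-k}+Cb^{-\alpha/2}\|u_k^\mu\|_p$.
Since also $\|u_0^{T_\omega\mu}\|_p\le C_b$, we obtain
\begin{equation}
\langle\|T_\omega\mu\|\rangle\le C_b+Cb^{-\alpha/4}\|\mu\| .
\label{contr}
\end{equation}
Fix $\nu$ so that $Cb^{-\alpha/4}\le1/2$, and take $A_0\ge2C_b$ larger than the
norm of some smooth measure. By (\ref{contr}), whenever $\|\mu\|\le A_0$ there is
a pattern with $\|T_\omega\mu\|\le A_0$, so this step can be repeated
indefinitely.

A two-sided sequence of patterns $(\omega_k)$ determines unique measures with
$\mu_k=T_{\omega_k}\mu_{k-1}$, and they depend weakly continuously on the
sequence. By Fatou's lemma the set of sequences with $\|\mu_k\|\le A_0$ for all
$k\in\mathbb Z$ is compact. It is shift invariant, and it is nonempty because it
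contains the limit points of shifts of the one-sided sequence just constructed.
By the Krylov--Bogolyubov theorem it carries a shift-invariant probability, from
which we draw $(\omega_k)$.

A cluster of level $k$ is a translate of $\mu_k$ dilated by $b^k$, with total
mass $b^{Dk}$. It consists of $b^D$ clusters of level $k-1$. At each level we
choose independently and uniformly which of them contains the origin. The
clusters containing the origin form an increasing sequence, their cubes exhaust
space, and in each of them the origin is distributed according to mass. Their
union is our medium. We finally rotate it at random and dilate it by $b^\theta$,
multiplying masses by $b^{D\theta}$, with $\theta$ uniform on $[0,1]$. The
resulting ensemble is isotropic and exactly scale invariant with dimension $D$,
so its structure function is proportional to $r^{D-3}$.

On every line a cluster of level $k$ has column mass at most $C_bb^{\alpha k}$,
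where $C_b$ now absorbs $A_0$. By continuity of the projected densities this
mass is additive over subclusters, so it defines a measure on each line. A
segment of length $x\in(b^{k-1},b^k]$ meets a bounded number of clusters of level
$k$, and thus carries mass at most $C_bx^\alpha$. In particular
$M(x)\overset{d}{=}x^\alpha Z_0$ with $Z_0=M(1)\le C_b$.

Given the patterns, $\theta$ and the direction of the track, describe the
position of the origin in its cluster of level $k$ by its line and by the column
mass $s$ behind it within the cluster. This pair is uniformly distributed under
the graph of the column mass, a region of volume of order $b^{Dk}$ over a base of
area at most $C_bb^{2k}$. Hence the column mass ahead of the origin within the
cluster is at most $t$ with probability at most $C_btb^{-\alpha k}$. The same
quantity bounds the change in total variation of the law of the pair under
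$s\mapsto s+t$. Letting $k\to\infty$, we see that $X$ has stationary increments.
Taking $k=-2$, for which the cluster has diameter below $1$, we get
$P(Z_0\le z)\le C_bz$. This proves (\ref{two}), so \emph{isotropic media realize
(\ref{conv}) with a constant $K$ depending only on $D$.}

The main results of this letter are the general law (\ref{BY}), its converse
(\ref{conv}), and the bounds (\ref{var}) and (\ref{sharp}). They also settle how
much the structure function says about the spectrum. Any $Y$ with finite mean can
be normalized by $\langle Y\rangle\langle Z_0\rangle=1/\Gamma(1+\alpha)$. All the
corresponding isotropic media have the same structure function and exactly the
kernel $\tilde g(q)=q^{-\alpha}$ used in \cite{PL}, and so the same mean loss.
Yet their spectra include ones with a sharp upper edge and ones with infinite
variance, whereas $W_\alpha$ has unbounded support and finite moments. The Wright
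shape is thus a property of independent free paths, while the factor $B$ is
present in every fractal medium.

The statements about limit laws also hold for the Landau spectrum of single
losses, $w(\varepsilon)\sim\varepsilon^{-2}$. In that case the sum of $k$ losses
divided by $k\ln k$ tends in probability to a constant, and one only has to
replace $\bar\varepsilon x^\alpha$ in (\ref{lim}) by a multiple of
$x^\alpha\ln x$. We have not determined the exact set of admissible $Y$ within
the factor $K$, the best constant in (\ref{var}), or the best constant in
(\ref{sharp}) when only isotropic media are allowed.

\begin{thebibliography}{99}
\bibitem{L44} L. Landau, J. Phys. USSR \textbf{8} (1944), 201.
\bibitem{UK} V.V. Uchaikin, D.A. Korobko, Zh. Tekh. Fiz. \textbf{74}, no.~5 (2004).
\bibitem{PL} S. Panyukov, A. Leonidov, JETP Lett. \textbf{94} (2011), 255,
arXiv:1107.1683; see also arXiv:1010.0357.
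\bibitem{DK} D.A. Darling, M. Kac, Trans. Amer. Math. Soc. \textbf{84} (1957), 444.
\bibitem{OV} G.L. O'Brien, W. Vervaat, Z. Wahrsch. Verw. Gebiete \textbf{64} (1983), 129.
\bibitem{M} C. M\"onch, \emph{Universality for persistence exponents of local times of
self-similar processes with stationary increments}, arXiv:1811.02417.
\bibitem{AW} J. Aaronson, B. Weiss, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{54} (2018), 879.
\bibitem{DVJ} D.J. Daley, D. Vere-Jones, \emph{An Introduction to the Theory of Point
Processes}, Vol.~I, 2nd ed., Springer (2003).
\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley (1971), Sec.~V.9.
\bibitem{Z} U. Z\"ahle, Probab. Theory Related Fields \textbf{80} (1988), 79.
\bibitem{Lo} J.-L. Loday, Arch. Math. \textbf{83} (2004), 267.
\bibitem{BT} A.S. Besicovitch, S.J. Taylor, J. London Math. Soc. \textbf{29} (1954), 449.
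\bibitem{PR} Y. Peres, M. Rams, Israel J. Math. \textbf{214} (2016), 539.
\bibitem{SS} P. Shmerkin, V. Suomala, \emph{Spatially independent martingales,
intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018),
arXiv:1409.6707.
\bibitem{R} H.P. Rosenthal, Israel J. Math. \textbf{8} (1970), 273.
\end{thebibliography}

\end{document}
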